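\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem*{question*}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Sympbar}{\overline{\mathrm{Symp}}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[$C^0$ rigidity of symplectic mapping classes]{$C^0$ rigidity of symplectic mapping classes via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any closed symplectic manifold or Liouville domain, the symplectic mapping classes lying in the identity component of the group of symplectic homeomorphisms form a solvable group. This answers the injectivity question for the $C^0$ symplectic mapping class group up to a solvable kernel, and settles it on every subgroup without non-trivial abelian normal subgroups.
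\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\omega)$ be a connected symplectic manifold of dimension $2n$ which is either closed or a Liouville domain. We write $\Symp(W)$ for the group of symplectomorphisms which are the identity near $\partial W$, and $\Symp_0(W)$ for the subgroup of those smoothly isotopic to the identity in $\Symp(W)$. The quotient $G=\Symp(W)/\Symp_0(W)$ is the symplectic mapping class group. The class of $f$ in $G$ will be written $\cl f$.

The group $\Sympbar(W)$ of \emph{symplectic homeomorphisms} is the $C^0$ closure of $\Symp(W)$ in the homeomorphism group of $W$. Let $\overline G$ be its quotient by the connected component of the identity. Inclusion induces a homomorphism
\[
J\colon G\longrightarrow \overline G,
\]
whose kernel we call $K$. One may also define the $C^0$ symplectic mapping class group with path components. This can only make the kernel smaller, and our results hold with either definition. The study of $J$ was begun by A.~Jannaud \cite{J1}, and its basic problem is the following.

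\begin{question*}
Is $J$ injective?
\end{question*}

In other words, can a non-trivial symplectic mapping class be undone by symplectic homeomorphisms? The class of every symplectomorphism in the $C^0$ closure of $\Symp_0(W)$ belongs to $K$. Hence a positive answer would show that $\Symp_0(W)$ is $C^0$--closed in $\Symp(W)$. For closed $W$ with $H^1(W;\R)=0$, this is the old problem of whether the Hamiltonian group is $C^0$--closed in $\Symp(W)$; compare \cite{LMP}.

\medskip

Our main result restricts $K$ without any further hypothesis on $W$.

\begin{theo}\label{main}
The group $K$ is solvable, of derived length at most $7n+2$. More precisely, $[[G,K],K]$ is nilpotent of class at most $100^n$.
\end{theo}

If $H$ is a subgroup of $G$, then $H\cap K$ is a solvable normal subgroup of $H$. If it is non-trivial, the last non-trivial term of its derived series is abelian and normal in $H$. We therefore obtain the following.

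\begin{corol}\label{cor}
$J$ is injective on every subgroup of $G$ which has no non-trivial abelian normal subgroup. In particular, it is injective on every non-abelian free subgroup.
\end{corol}

For linear groups, meaning subgroups of $GL_d$ over some field, we prove a uniform statement. Given a Riemannian distance $d$, put $\|f\|=\max_p d(p,f(p))$.

\begin{theo}\label{auto}
Let $H$ be a subgroup of $G$, and let $\theta\colon H\to\Gamma$ be a surjective homomorphism onto a linear group with no non-trivial abelian normal subgroup. There exists $\eps>0$ such that $\theta(\cl f)=1$ whenever $f\in \Symp(W)$, $\cl f\in H$ and $\|f\|<\eps$. If $H=G$, then $\theta$ factors through $J$.
\end{theo}

Taking $\theta=\Id$, we see that the non-trivial classes of a non-abelian free subgroup of $G$ stay at a definite $C^0$ distance from the identity. We add some comments on the scope of these results.

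\medskip

\noindent\textbf{1. }We do not prove that $K$ is trivial, so the Question is not answered in full. When $W$ is a round ball, the Alexander trick gives $K=G$. In that case injectivity of $J$ is equivalent to the connectedness of the compactly supported symplectomorphism group of $\R^{2n}$. This holds for $n\leq 2$ (see \cite{Gr}) and, to my knowledge, is open for $n\geq3$.

\noindent\textbf{2. }The earlier results that I know concern special manifolds. Using the $C^0$ continuity of barcodes, and building on \cite{BHS}, Jannaud proved that in certain Liouville domains squared Dehn--Seidel twists have infinite order in the $C^0$ symplectic mapping class group \cite{J1}, and that suitable pairs of twists generate a free subgroup of it \cite{J2}. As noted in \cite[Section 8.6]{KSW}, his method applies in many cases where a subgroup of $G$ is detected by ranks of Floer cohomology groups. Atallah, Mak and Wu \cite{AMW} proved that the Hamiltonian group is a $C^0$ connected component of $\Symp(W)$ for most positive rational surfaces. Corollary \ref{cor} holds in every dimension, includes all closed manifolds, and does not depend on how the subgroup was detected.

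\noindent\textbf{3. }Braid groups have a center, but Theorem \ref{main} still applies to them: if $G$ contains the braid group $B_{k+1}$, with $k\geq2$, then $J$ is injective on $B_k$. Indeed, the pure braids which become trivial when the last strand is removed form a free group $F$ of rank $k$, on which $B_k$ acts faithfully by conjugation \cite[Chapter 1]{Bi}. If $b\in B_k\cap K$, then $[b,F]\subset F\cap K=\{1\}$, and so $b=1$.

\noindent\textbf{4. }Keating, Smith and Wemyss ask whether splittings of symplectic monodromy homomorphisms can be found in the $C^0$ category \cite[Question 8.4]{KSW}. By Theorem \ref{auto}, every retraction of $G$ onto a linear subgroup with no non-trivial abelian normal subgroup passes to $\overline G$. The theorem gives no information about abelian quotients of $G$.

\section{Proof of Theorem \ref{main}}

No holomorphic curves enter the proof. We use the fact that a commutator of two $C^0$--small maps is the identity, up to a small margin, wherever one of them is. The way we deduce nilpotency from this follows G.~W.~Whitehead's bound on nilpotency by the Lusternik--Schnirelmann category \cite{Wh}, and is in the spirit of the Zassenhaus and Margulis lemmas. Commutators were used in \cite{BHS} to produce $C^0$--small symplectomorphisms which are the identity on a ball.

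Let $M=W$ if $W$ is closed, and let $M$ be the completion of $W$ otherwise. We extend the elements of $\Sympbar(W)$ to $M$ by the identity. Conjugation by the Liouville flow shows that $G$ is also the group of isotopy classes of the group $\Symp_c(M)$ of compactly supported symplectomorphisms. From now on, a \emph{representative} of a class is an element of $\Symp_c(M)$. Composing it with an element of $\Ham_c(M)$, the compactly supported Hamiltonian group, does not change its class.

We take $d$ to be the distance of a complete metric on $M$ compatible with $\omega$. For $E\subset M$ and $\rho>0$, let $E^\rho=\{p: d(p,E)<\rho\}$. We set
\[
Q=\overline{W^{1}},\qquad E_0=M\setminus W^{1}.
\]
Thus $Q$ is compact, $Q\cup E_0=M$, and every element of $\Symp(W)$ is the identity on $E_0^{1}$. When $W$ is closed, $E_0$ is empty.

Our convention is $[f,g]=fgf^{-1}g^{-1}$. Compactly supported homeomorphisms of $M$ have the following elementary properties:
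\begin{enumerate}[i.]
\item\label{norm} $\|f^{-1}\|=\|f\|$ and $\|fg\|\leq\|f\|+\|g\|$;
\item\label{margin} if $f=\Id$ on $E^\rho$ and $\|g\|\leq\sigma<\rho$, then $gfg^{-1}$, $[f,g]$ and $[g,f]$ are the identity on $E^{\rho-\sigma}$;
\item\label{cont} on homeomorphisms supported in a fixed compact set, composition and inversion are $C^0$--continuous.
\end{enumerate}

Let $\mathcal E$ be a cover of $M$ by $l$ subsets and let $\rho>0$. Say that a class is \emph{$(\mathcal E,\rho)$--small} if, for each $E\in\mathcal E$, it has a representative $f$ such that
\[
f=\Id \text{ on } E^\rho\qquad\text{and}\qquad \|f\|\leq 4^{-l}\rho .
\]
The representative may depend on $E$. Let $A(\mathcal E,\rho)$ be the subgroup of $G$ generated by these classes.

\begin{lemma}\label{nil}
$A(\mathcal E,\rho)$ is nilpotent of class at most $l-1$.
\end{lemma}

\begin{proof}
Write $\mathcal E=(F_1,\dots,F_l)$ and $\delta=4^{-l}\rho$. Given $(\mathcal E,\rho)$--small classes $a_1,\dots,a_l$, choose a representative $f_i$ of $a_i$ with $f_i=\Id$ on $F_i^\rho$ and $\|f_i\|\leq\delta$. Define $c_1=f_1$ and $c_{k+1}=[c_k,f_{k+1}]$. We claim that
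\[
\|c_k\|\leq 4^{k-1}\delta,\qquad c_k=\Id \ \text{ on } F_i^{\rho-4^{k-1}\delta}\ \text{ for } i\leq k .
\]
This is clear for $k=1$. Assume it for some $k<l$. By (\ref{norm}), $\|c_{k+1}\|\leq 2\cdot4^{k-1}\delta+2\delta\leq4^k\delta$. By (\ref{margin}), $c_{k+1}$ is the identity on $F_i^{\rho-4^{k-1}\delta-\delta}$ for $i\leq k$, and on $F_{k+1}^{\rho-4^{k-1}\delta}$. This proves the claim.

Since the $F_i$ cover $M$, we get $c_l=\Id$. Thus all left-normed commutators of length $l$ in the generators are trivial. These commutators normally generate the $l$-th term of the lower central series.
\end{proof}

Next, we produce representatives which are the identity on prescribed sets. Let $B(R)\subset\R^{2n}$ be the open ball of radius $R$ about the origin. We use the argument behind the extension after restriction principle \cite{EH}: if $e_t\colon B(R)\to U$ is a smooth path of symplectic embeddings into an open subset of $\R^{2n}$, starting at the inclusion and ending at $e_1$, then for every $R'<R$ there is $k\in\Ham_c(U)$ with $k=e_1$ on $\overline{B(R')}$. Indeed, $e_t(B(R))$ is simply connected, so the path is generated by a Hamiltonian, which we cut off outside a neighborhood of $e_t(\overline{B(R')})$.

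\begin{lemma}\label{points}
Let $Z\subset M$ be finite. Every class in $G$ has a representative which is the identity near $Z$.
\end{lemma}

\begin{proof}
The group $\Ham_c(M)$ is transitive on tuples of distinct points, so the class has a representative $f$ fixing $Z$ pointwise. Choose disjoint Darboux charts centered at the points of $Z$. In each of them, join the identity to $df(0)$ in the linear symplectic group, and then join $df(0)$ to $f$ by the maps $z\mapsto f(tz)/t$. On a sufficiently small ball, this is a path of symplectic embeddings into the chart. Hence some $k\in\Ham_c(M)$ agrees with $f$ near $Z$, and we take $k^{-1}f$.
\end{proof}

Lemma \ref{points} gives no control on the size of the neighborhood. The next lemma enlarges it to a fixed size, provided that the map is $C^0$--small compared with the neighborhood. By a \emph{system of balls} we mean a finite union
\[
D=\bigcup_j\iota_j\big(\overline{B(R_j)}\big),
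\]
where $\iota_j\colon B(R_j+2\tau)\to M$ are symplectic embeddings with disjoint images, for some $\tau>0$. For $0<r<\min_jR_j$, put $D(r)=\bigcup_j\iota_j(\overline{B(r)})$. Let $P(D)$ be the set of classes having a representative which is the identity on $D$. It is a subgroup of $G$.

\begin{lemma}\label{enlarge}
Given $D$ and $r$, there is $\eta>0$ such that $\cl c\in P(D)$ for every $c\in\Symp_c(M)$ with $c=\Id$ on $D(r)$ and $\|c\|<\eta$.
\end{lemma}

\begin{proof}
We work in the chart $\iota_j$ and write $R=R_j+\tau$. If $\eta$ is small enough, then $c$ maps $B(R)$ into the chart and $|c(z)-z|<\tau r/R$ for $z\in B(R)$. For $r/R\leq t\leq1$, define a symplectic embedding of $B(R)$ by
\[
e_t(z)=c(tz)/t .
\]
We have $|e_t(z)-z|<\tau$, so the whole path stays in $B(R_j+2\tau)$. Moreover, $e_{r/R}$ is the inclusion and $e_1=c$. Extending this path in each of the disjoint charts, we obtain $k\in\Ham_c(M)$ with $k=c$ on $D$. Then $k^{-1}c$ is the required representative.
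\end{proof}

The bound in Theorem \ref{main} comes from a standard covering argument.

\begin{lemma}\label{cover}
Let $m=100^n$. There are systems of balls $D_1,\dots,D_m$, some possibly empty, whose interiors cover $Q$.
\end{lemma}

\begin{proof}
Since the metric is compatible with $\omega$, we can cover $Q$ by finitely many Darboux charts which are $1.01$--bi-Lipschitz. Take $r$ so small that every metric ball of radius $5r$ centered in $Q$ lies in one of them. For $p\in Q$, let $D_p$ be the closed Euclidean ball of radius $3r/2$ about $p$ in such a chart. Then $\{p\}^r\subset D_p\subset\{p\}^{2r}$.

Let $Y$ be a maximal $r$--separated subset of $Q$. The interiors of the $D_p$, $p\in Y$, cover $Q$. Comparing Euclidean volumes, we see that each $\{p\}^{4r}$ contains at most $10^{2n}=m$ points of $Y$. We can therefore color $Y$ with $m$ colors so that distinct points of the same color are at distance at least $4r$. The balls of a given color are disjoint and form a system.
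\end{proof}

The last lemma is the only place where the definition of $K$ is used, apart from the fact that $K$ is normal. For $x\in G$ and $s\in\Symp(W)$, write
\[
x_s=\cl s\,x\,\cl s^{-1}.
\]

\begin{lemma}\label{connected}
Let $x\in G$ and let $A$ be a subgroup of $G$. Suppose that every $h\in\Sympbar(W)$ has an open neighborhood $V_h$ such that $x_{s'}x_s^{-1}\in A$ for all $s,s'\in V_h\cap\Symp(W)$. Then $[y,x]\in A$ for every $y\in K$.
\end{lemma}

\begin{proof}
The coset $Ax_s$ does not depend on $s\in V_h\cap\Symp(W)$; call it $\Phi(h)$. If $h'\in V_h$, then $V_h\cap V_{h'}$ meets the dense subgroup $\Symp(W)$, so $\Phi(h')=\Phi(h)$. Thus $\Phi$ is locally constant, and hence constant on the connected component of the identity. If $y=\cl s\in K$, this gives $Ayxy^{-1}=\Phi(s)=\Phi(\Id)=Ax$.
\end{proof}

\medskip

We now prove Theorem \ref{main}, by applying Lemma \ref{connected} twice.

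\medskip

\noindent\emph{Step 1: $[G,K]\subset P(D)$ for every system of balls $D$.}
Fix $x\in G$ and $h\in\Sympbar(W)$. By Lemma \ref{points}, $x$ has a representative $f$ which is the identity on an open set $O$ containing the preimages under $h$ of the centers of the balls. Choose $r$ with $D(r)\subset h(O)$, and let $\eta$ be given by Lemma \ref{enlarge}.

If $s\in\Symp(W)$ is close enough to $h$, then $s^{-1}(D(r))\subset O$, and so $sfs^{-1}$ is the identity on $D(r)$. For two such maps $s,s'$, consider
\[
c=(s'fs'^{-1})(sfs^{-1})^{-1}.
\]
It represents $x_{s'}x_s^{-1}$ and is the identity on $D(r)$. As $s$ and $s'$ tend to $h$, both conjugates of $f$ tend to $hfh^{-1}$, by (\ref{cont}). Hence $\|c\|<\eta$ for $s,s'$ in some neighborhood of $h$, and then $\cl c\in P(D)$. Lemma \ref{connected} gives $[y,x]\in P(D)$ for all $y\in K$, as required.

\medskip

\noindent\emph{Step 2: $[[G,K],K]$ is nilpotent.}
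Let $D_1,\dots,D_m$ be as in Lemma \ref{cover}. Choose compact sets $E_i\subset\operatorname{int}D_i$ which still cover $Q$, and $0<\rho<1/3$ such that $E_i^{3\rho}\subset D_i$ for $1\leq i\leq m$. Then $\mathcal E=(E_0,E_1,\dots,E_m)$ covers $M$. For each $0\leq i\leq m$, every class in $[G,K]$ has a representative which is the identity on $E_i^{3\rho}$. For $i\geq1$ this is Step 1, and for $i=0$ any representative in $\Symp(W)$ will do.

Fix $x\in[G,K]$ and $h\in\Sympbar(W)$, and pick $s_0\in\Symp(W)$ with $\|hs_0^{-1}\|<\rho$. Since $[G,K]$ is normal in $G$, it contains $x_{s_0}$. For each $i$, let $f_i$ be a representative of $x_{s_0}$ which is the identity on $E_i^{3\rho}$.

Let $s,s'\in\Symp(W)$ satisfy $\|sh^{-1}\|,\|s'h^{-1}\|<\rho$, and put $u=ss_0^{-1}$ and $u'=s's_0^{-1}$. Then $\|u\|,\|u'\|<2\rho$. Each of the maps
\[
c_i=(u'f_iu'^{-1})(uf_iu^{-1})^{-1}
\]
represents $x_{s'}x_s^{-1}$, and by (\ref{margin}) the map $c_i$ is the identity on $E_i^\rho$. By (\ref{cont}), $\|c_i\|\to0$ as $s,s'\to h$. Therefore $x_{s'}x_s^{-1}$ is $(\mathcal E,\rho)$--small for all $s,s'$ in some neighborhood of $h$.

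As $\mathcal E$ and $\rho$ depend on neither $x$ nor $h$, Lemma \ref{connected} gives
\[
[[G,K],K]\subset A(\mathcal E,\rho).
\]
By Lemma \ref{nil}, this group is nilpotent of class at most $m=100^n$. Its derived length is thus at most $\lfloor\log_2m\rfloor+1\leq7n$. Finally, $[[G,K],K]$ contains the second derived subgroup of $K$, so $K$ has derived length at most $7n+2$. \qed

\subsection{Linear quotients}
It remains to prove Theorem \ref{auto}. We first record a version of the Margulis lemma for $G$.

\begin{prop}\label{margulis}
For every finite set $X\subset G$ there is $\eps>0$ such that the commutators $[x,\cl g]$, with $x\in X$, $g\in\Symp(W)$ and $\|g\|<\eps$, generate a nilpotent group.
\end{prop}

\begin{proof}
By Lemma \ref{points}, for each $p\in Q$ there is $r_p>0$ such that every $x\in X$ has a representative which is the identity on $\{p\}^{3r_p}$. Cover $Q$ by finitely many balls $E_i=\{p_i\}^{r_{p_i}}$, and add $E_0$ to obtain a cover $\mathcal E$ of $M$. Let $\rho$ be the minimum of $1/2$ and the $r_{p_i}$. Every $x\in X$ has, for each $i$, a representative $f_{x,i}$ which is the identity on $E_i^{2\rho}$.

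If $\|g\|\leq\rho$, then $[f_{x,i},g]$ is the identity on $E_i^\rho$, by (\ref{margin}). By (\ref{cont}), $\|[f_{x,i},g]\|\to0$ as $\|g\|\to0$. There are finitely many $f_{x,i}$, so for $\eps$ small enough all the commutators in the statement are $(\mathcal E,\rho)$--small. We conclude by Lemma \ref{nil}.
\end{proof}

Let $\theta\colon H\to\Gamma\subset GL_d$ be as in Theorem \ref{auto}. For $S\subset\Gamma$, let $C(S)$ be the centralizer of $S$ in $\Gamma$. It is the intersection of $\Gamma$ with the linear span of $C(S)$ in the matrix algebra. Hence every chain of centralizers is finite.

For a finite set $X\subset H$ and $\eps>0$, define
\[
T(X,\eps)=\big\{\theta([x,\cl g]) : x\in X,\ g\in\Symp(W),\ \cl g\in H,\ \|g\|<\eps\big\}.
\]
The centralizer of $T(X,\eps)$ grows as $\eps$ decreases, so it equals a fixed centralizer $C_X$ for all small $\eps$. In turn, $C_X$ shrinks as $X$ grows. Hence there is a finite set $X_0$ such that, for every finite $X\supset X_0$, the group $C_X$ equals
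\[
C_\infty=\bigcap_{X'}C_{X'},
\]
where $X'$ runs over the finite subsets of $H$. The center of $\Gamma$ is trivial, so by the chain condition we may also assume that $C(\theta(X_0))=\{1\}$.

Conjugation by an element of $\Symp(W)$ is a homeomorphism of $\Symp(W)$ for the $C^0$ topology. Thus $\theta(a)C_X\theta(a)^{-1}=C_{aXa^{-1}}$ for $a\in H$, and $C_\infty$ is normal in $\Gamma$. Its center is then an abelian normal subgroup of $\Gamma$, and so is trivial.

Now choose $\eps$ so small that the group $N$ generated by $T(X_0,\eps)$ has centralizer $C_\infty$ and is nilpotent; the latter is possible by Proposition \ref{margulis}. An element of the center of $N$ belongs to $C_\infty$ and commutes with all of $C_\infty$, so it is trivial. A nilpotent group with trivial center is trivial, and hence $N=\{1\}$. Consequently, if $\cl g\in H$ and $\|g\|<\eps$, then $\theta(\cl g)$ commutes with $\theta(X_0)$, and so $\theta(\cl g)=1$. This is the first assertion of Theorem \ref{auto}.

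Suppose finally that $H=G$. Given $h\in\Sympbar(W)$, choose $s\in\Symp(W)$ with $\|sh^{-1}\|<\eps/2$ and set $\overline\theta(h)=\theta(\cl s)$. Two such choices satisfy $\|s's^{-1}\|<\eps$, so $\overline\theta$ is well defined and locally constant. It is multiplicative on the dense subgroup $\Symp(W)$, and therefore everywhere. Being locally constant, it is trivial on the connected component of the identity. It thus induces a homomorphism $\overline G\to\Gamma$ whose composition with $J$ is $\theta$. \qed

\end{document}
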